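\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE HOW MANY LIGHT MASS LEVELS\\[4pt] DOES THE COSMOLOGICAL CONSTANT ALLOW?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Keywords: Cosmological Constant, Mass Spectrum, Extra Dimensions, Null Energy Condition

\noindent PACS: 04.50.-h, 11.10.Kk, 11.25.Mj

\bigskip

\noindent\underline{{\Large Abstract}}

\medskip

In a warped spacetime with de Sitter 4D sections and $n$ extra dimensions, the null energy condition is known to keep every massive graviton at or above $\sqrt2\,m_\Lambda$, where $m_\Lambda=(\hbar/c)(\Lambda/3)^{1/2}$. We prove that it also limits the number of light states, independently of the size, shape and warping of the extra dimensions. Below $\frac32 m_\Lambda$ the spectrum is discrete and has at most $e^{Cn}$ levels, with $C$ an absolute constant. The factor $\frac32$ cannot be raised. Below $1.456\,m_\Lambda$ there are at most $37n$ levels. At most $n$ levels lie within a relative distance of order $1/n$ of the minimum, and both this number and this order are optimal.

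\section{\protect\underline{Introduction}}

Cosmological data$^{1}$ give $\Lambda\simeq1\times10^{-56}$ cm$^{-2}$. Together with $\hbar$ and $c$, this defines a mass
\begin{equation}
m_\Lambda\equiv(\hbar/c)(\Lambda/3)^{1/2}\simeq2\times10^{-66}\ \text{g}.\tag{1}
\end{equation}
Wesson$^{2}$ proposed that masses are integer multiples of $2\pi m_\Lambda$. He regarded 4D particles as moving on null paths in 5D, and imposed a quantization rule on the action. Later work replaced the null path by a wave equation, whose eigenvalues are the squared masses. Garriga and Sasaki$^{3}$ found a gap of $\frac32m_\Lambda$, followed by a continuum, for a de Sitter brane in 5D. Frolov and Kofman$^{4}$ obtained the bound $(3/2)^{1/2}m_\Lambda$ for 5D models with arbitrary scalar fields, and particular solutions in more dimensions have also been analyzed.$^{5}$ Unitarity of a massive spin-2 field requires the Higuchi bound$^{6}$ $m\ge\sqrt2\,m_\Lambda$, which L\"ust and Masias$^{7}$ conjecture to hold in every consistent compactification. Sethi and Yan$^{8}$ obtain a stronger bound from scattering sum rules, provided that no scalar is unstable.

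The most general geometric results are those of De Luca, De Ponti, Mondino and Tomasiello.$^{9,10}$ They showed that an energy condition gives the internal space a lower curvature bound with effective dimension $-2$. The Lichnerowicz inequality for negative effective dimension$^{11,12}$ then yields the Higuchi bound, and the case of equality is understood.$^{13}$ This settles the minimum mass. The bounds on higher levels in refs.\ 9 and 10, however, involve the warp gradient, the diameter or Cheeger constants. Related mathematical results on higher eigenvalues$^{14-16}$ assume positive curvature with positive or infinite effective dimension, which is more than the field equations provide.

It is therefore natural to ask whether $\Lambda$ alone forces the spectrum to be discrete, and how many levels it permits. We will show that it does so up to exactly $\frac32m_\Lambda$, and that the number of levels there is bounded in terms of the number of extra dimensions only. To our knowledge no such bound was known.

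\section{\protect\underline{Cosmological Constant and Mass Levels}}

We first fix the setting and state the results. We then derive the bounds near the minimum mass, go on to the whole range below $\frac32m_\Lambda$, and end with exact solutions which test the bounds.

Dimensional analysis gives $m^2=\lambda m_\Lambda^2$ and says nothing about the number $\lambda$. To find it we choose units with $\hbar=c=\Lambda/3=1$ and consider the line element
\begin{equation}
dS^2=e^{2A(y)}\left(ds^2+g_{ab}\,dy^ady^b\right).\tag{2}
\end{equation}
Here $ds^2$ is 4D de Sitter space of unit radius and signature $(-+++)$. The internal manifold $(Y,g)$ is smooth and connected, of dimension $n\ge1$, and $A$ is smooth. The canonical metric of ref.\ 2 is the case $n=1$, $A=y$. A massless scalar wave $\phi(x)f(y)$ has 4D squared mass $\lambda$ when
\begin{equation}
-Lf=\lambda f,\qquad Lf\equiv\Delta f+(n+2)\nabla A\cdot\nabla f,\tag{3}
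\end{equation}
all derivatives being those of $g$. The same equation gives the masses of the Kaluza-Klein gravitons, for any matter content.$^{17,18}$ We impose the Neumann condition on $\partial Y$. The operator $L$ is symmetric for the measure $\mu\propto e^{(n+2)A}\mathrm{vol}_g$, which we normalize to total mass 1. Integrals and $L^p$ norms on $Y$ refer to $\mu$.

The higher-dimensional Ricci tensor, evaluated on a null vector with internal part $v$, equals $T(v,v)$, where $T$ is the tensor below. The null energy condition is therefore$^{10}$
\begin{equation}
T\equiv\mathrm{Ric}_g-(n+2)\left(\nabla^2A-dA\otimes dA\right)-3g\ \ge\ 0.\tag{4}
\end{equation}
A boundary represents an end-of-the-world brane. By the junction condition, the null energy condition on the brane says that $\partial Y$ is convex, $\mathrm{II}\ge0$ for the outward normal $\nu$. [A brane of pure tension, of either sign, has $\mathrm{II}=0$; see ref.\ 4.] We call (2) \underline{admissible} if (4) holds and $Y$ is compact with convex or empty boundary. We also admit increasing unions of such compact pieces with finite $\mu$-volume, so as to allow horizons. In that case $L$ is defined by the quadratic form $\int|\nabla f|^2$.

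Let $N(\lambda)$ be the number of massive states with $m^2<\lambda m_\Lambda^2$, counted with multiplicity. We put $N(\lambda)=\infty$ if there is continuous spectrum in this range. Our results are the following.

\medskip
\noindent\textbf{(I)} \textit{There is an absolute constant $C$ such that every admissible spacetime has}
\begin{equation}
N(9/4)\le e^{Cn}.\tag{5}
\end{equation}

\noindent\textbf{(II)} \textit{Every admissible spacetime has}
\begin{equation}
N\!\left(3/\sqrt2\right)\le37n,\qquad N\!\left(2+\frac1{16(n+1)}\right)\le n.\tag{6}
\end{equation}

\noindent\textbf{(III)} \textit{For every $n$ there is an admissible Einstein spacetime with $n$ levels at $\lambda=2$ and with $N(\lambda)=\infty$ for all $\lambda>9/4$. For every $n\ge11$ there is one with $n+1$ massive levels below $9/4$. For large $n$, all $n+1$ can be placed at or below $2+4/n+O(n^{-2})$.}
\medskip

It suffices to prove (I) and (II) for compact $Y$. Indeed, if $N(\lambda)\ge k$, the form $\int(|\nabla f|^2-\lambda f^2)$ is negative definite on a space of dimension $k+1$. It stays so on restriction to a sufficiently large compact piece, which therefore also has $N(\lambda)\ge k$.

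Both proofs start from Bochner's formula. Put $S=\nabla^2f+(\nabla A\cdot\nabla f)g$, so that $\tr S=Lf-2\nabla A\cdot\nabla f$. Expanding the squares gives
\[
|S|^2+\tfrac12(\tr S)^2=|\nabla^2f|^2-(n+2)(\nabla A\cdot\nabla f)^2+\tfrac12(Lf)^2 .
\]
With (4), Bochner's formula becomes
\begin{equation}
\tfrac12L|\nabla f|^2-\nabla f\cdot\nabla Lf=\mathcal D(f,f)+3|\nabla f|^2-\tfrac12(Lf)^2,\tag{7}
\end{equation}
where $\mathcal D(f,f)=|S|^2+\frac12(\tr S)^2+T(\nabla f,\nabla f)$ is a non-negative quadratic form. On the boundary, a Neumann function obeys
\begin{equation}
\partial_\nu|\nabla f|^2=-2\,\mathrm{II}(\nabla f,\nabla f)\le0.\tag{8}
\end{equation}
Integrating (7) for a non-constant eigenfunction gives the known bound $\lambda\ge2$. Equivalently,
\begin{equation}
2\int\left(u-{\textstyle\int}u\right)^2\le\int|\nabla u|^2\tag{9}
\end{equation}
for all Lipschitz functions $u$.

\medskip
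\underline{Levels near the minimum.} At any point, at most $n$ gradients can be independent. Rank arguments of this kind are familiar from eigenvalue pinching,$^{19,20}$ and we use one here in matrix form.

Fix $2<\lambda\le3/\sqrt2$ and suppose that $k=N(\lambda)\ge1$. Let $f_1,\dots,f_k$ be orthonormal eigenfunctions with eigenvalues $\lambda_i\in[2,\lambda)$. Define
\begin{equation}
\gamma=\tfrac32-\sqrt{\tfrac94-\tfrac12\lambda^2},\quad\varepsilon=\lambda+\gamma-3,\quad\omega=\lambda-\gamma,\quad\beta=\frac{1+\lambda+\gamma}{2\omega}.\tag{10}
\end{equation}
As a function of $\lambda$, $\gamma$ is convex, equals 1 at $\lambda=2$, and has slope at least 2. So $\varepsilon$ increases from 0 and $\omega$ decreases from 1, while $\varepsilon<1$ and $\omega>0$ throughout the range. Now form the $k\times k$ matrices
\[
\gamma_{ij}=\tfrac32-\sqrt{\tfrac94-\tfrac12\lambda_i\lambda_j},\qquad G_{ij}=\nabla f_i\cdot\nabla f_j,\qquad B_{ij}=\gamma_{ij}f_if_j,
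\]
and put $Z=G-B$. The matrix $(\gamma_{ij})$ is positive semidefinite, because its entries are a power series in $\lambda_i\lambda_j$ with non-negative coefficients. Hence $B\ge0$ and $Z\le G$. Since $G$ has rank at most $n$, so has the positive part $Z_+$ in the decomposition $Z=Z_+-Z_-$.

Write $\bar\lambda_{ij}=(\lambda_i+\lambda_j)/2$ and $\mathcal D_{ij}=\mathcal D(f_i,f_j)$. Polarizing (7) and using the product rule, we have
\[
\tfrac12LG_{ij}=\mathcal D_{ij}+(3-\bar\lambda_{ij})G_{ij}-\tfrac12\lambda_i\lambda_jf_if_j,\qquad
\tfrac12LB_{ij}=\gamma_{ij}G_{ij}-\bar\lambda_{ij}B_{ij}.
\]
The $\gamma_{ij}$ were chosen so that $\gamma_{ij}(3-\gamma_{ij})=\frac12\lambda_i\lambda_j$. Subtraction therefore gives a closed equation,
\begin{equation}
\tfrac12LZ_{ij}=\mathcal D_{ij}-E_{ij}Z_{ij},\qquad E_{ij}\equiv\bar\lambda_{ij}+\gamma_{ij}-3\le\varepsilon.\tag{11}
\end{equation}
The matrix $\mathcal D$ is positive semidefinite, and by (8) $\partial_\nu Z$ is negative semidefinite.

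For matrices we use the Hilbert-Schmidt product and norm, and denote the entrywise product by $\circ$. The map $Z\mapsto Z_+$ is the nearest-point projection on a convex set. So $Z_+$ is Lipschitz and $|\nabla Z_+|^2\le\langle\nabla Z_+,\nabla Z\rangle$. Pairing (11) with $Z_+$ and integrating by parts gives
\[
\int|\nabla Z_+|^2\le2\int\langle Z_+,E\circ Z_+\rangle-2\int\langle Z_+,E\circ Z_-\rangle .
\]
Because $Z_+Z_-=0$, the part $\bar\lambda_{ij}-3$ of $E$ contributes nothing to the last integrand. The part $\gamma_{ij}$ contributes a non-negative amount, by Schur's product theorem. Put $s=\int|Z_+|^2$ and $\Omega=\int Z_+$. Then (9), applied to each entry, gives
\begin{equation}
s-|\Omega|^2=\int|Z_+-\Omega|^2\le\varepsilon s.\tag{12}
\end{equation}

We next bound $\Omega$ on both sides. The matrix $\int Z$ is diagonal, with entries $\lambda_i-\gamma_{ii}\in[\omega,1]$. Therefore $\Omega\ge\omega\mathbf 1$. For the upper bound write $2Z_+=Z+OG-OB$, where $O$ is a symmetric orthogonal matrix giving the sign of $Z$. The Cauchy-Schwarz inequality and $\int G\le\lambda\mathbf 1$ give
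\[
\int|\tr(OG\Omega)|\le\left(\int\tr G\right)^{1/2}\left(\int\tr G\Omega^2\right)^{1/2}\le\lambda\sqrt k\,|\Omega|.
\]
The same holds for $B$, with $\gamma$ in place of $\lambda$, and $\int\tr(Z\Omega)\le\sqrt k\,|\Omega|$. Adding these, we find $2|\Omega|^2\le(1+\lambda+\gamma)\sqrt k\,|\Omega|$. With (12) this means
\begin{equation}
s\le\beta^2\omega^2k/(1-\varepsilon).\tag{13}
\end{equation}

Now we use the rank of $Z_+$ in two ways. First, $\tr Z_+\le\sqrt n\,|Z_+|$, so that $k\omega\le\tr\Omega\le\sqrt{ns}$. Second, $Z_+$ has a kernel of dimension at least $k-n$, so that $|Z_+-\Omega|^2\ge(k-n)\omega^2$ everywhere. Combining these with (12) and (13), we obtain
\begin{equation}
k\le\frac{\beta^2}{1-\varepsilon}\,n,\qquad1-\frac nk\le\frac{\beta^2\varepsilon}{1-\varepsilon}.\tag{14}
\end{equation}
At $\lambda=3/\sqrt2$ we have $\gamma=3/2$, $\varepsilon=\omega=0.6213\ldots$ and $\beta^2<13.84$. The first inequality then gives $k\le37n$.

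For the second, put $\lambda=2+\eta$. The quantity $\beta^2\varepsilon/[(1-\varepsilon)\eta]$ increases with $\eta$, since $\varepsilon$ is convex and $\beta$ is increasing. At $\eta=1/32$ we have $\varepsilon<0.0989$ and $\beta^2<4.53$, so this quantity is less than 16. Taking $\eta=1/[16(n+1)]\le1/32$ gives $1-n/k<1/(n+1)$, that is, $k\le n$. This proves (II).

\medskip
\underline{The whole range below $9/4$.} The argument above stops at $3/\sqrt2$, where $\gamma$ ceases to be real. To go further we show that a light state cannot be concentrated on a small set. We then show that the remainder of $Y$ has room for only a bounded number of states. Write
\[
Q(f)=\int\left(|\nabla f|^2-\tfrac94f^2\right).
\]
Below, $C_0$ and $C_1$ are absolute constants.

We use one published theorem, the isoperimetric inequality of Milman (ref.\ 21, Corollary 1.4, Case 1, with curvature 3 and effective dimension $-2$). Let $\mu_0$ be the probability measure $(2/\pi)\cosh^{-3}r\,dr$ on the line. The theorem states that, under (4) and convexity, a subset of $Y$ with measure $\mu_0([r,\infty))$ has boundary measure at least $(2/\pi)\cosh^{-3}r$. [If $Y$ is not orientable we apply it to the oriented double cover.]

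Put $v_0=\mu_0([2,\infty))$, and let $z\ge0$ be Lipschitz with $\mu(z>0)\le v_0$. We claim that
\begin{equation}
\|z\|_{3/2}^2\le C_0\,Q(z).\tag{15}
\end{equation}
Let $z^*$ be the non-decreasing function on the line which has the same distribution under $\mu_0$ as $z$ has under $\mu$. It is bounded and vanishes for $r\le2$. By the coarea formula, the isoperimetric inequality implies the P\'olya-Szeg\H{o} inequality $\int(dz^*/dr)^2d\mu_0\le\int|\nabla z|^2$. Substituting $z^*=\zeta\cosh^{3/2}r$, we find
\[
Q(z)\ge\frac2\pi\int_2^\infty\left(\zeta'^2-\frac{15\,\zeta^2}{4\cosh^2r}\right)dr .
\]
Let $I=\int\zeta'^2dr$, so that $\zeta(r)^2\le(r-2)I$. Since $\cosh^{-2}r\le4e^{-2r}$, the second term integrates to at most $\frac{15}4e^{-4}I\le I/2$. Hence $Q(z)\ge I/\pi$. On the other hand,
\[
\|z\|_{3/2}^{3/2}\le I^{3/4}\int_2^\infty(r-2)^{3/4}\cosh^{-3/4}r\;dr ,
\]
and the integral converges. This proves (15).

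Now let $f$ be smooth, with $Q(f)\le0$ and $\|f\|_1=1$. For $R\ge1/v_0$, let $f_R$ be $f$ truncated to $[-R,R]$, and put $z_R=(|f|-R)_+$. Then $\mu(z_R>0)\le1/R\le v_0$, so (15) applies to $z_R$. Also
\[
\|\nabla f_R\|_2^2+Q(z_R)=Q(f)+\tfrac94\int\left(f_R^2+2Rz_R\right)\le5R .
\]
Both terms on the left are non-negative. Taking $R=1/v_0$ and using (15) bounds $\|f\|_{3/2}$ by an absolute constant. For every $R\ge1/v_0$ we therefore have
\begin{equation}
\|\nabla f_R\|_2^2\le5R,\qquad\|f-f_R\|_1\le C_1R^{-1/2}.\tag{16}
\end{equation}
This is the only place where the value $9/4$ enters.

We next bring in the dimension $n$. The usual gradient estimates for the heat flow$^{22}$ are unavailable, because of the negative term in (7). We use instead the Poisson semigroup $P_t=\exp(-t\sqrt{-L})$. [For a related use of harmonic extensions, see ref.\ 23.] Its kernel $p=p_t(x,y)$ with respect to $\mu$ is smooth, positive and symmetric for $t>0$, and integrates to 1 in each variable. In terms of the heat kernel $h_\tau$,
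\[
p_t=\int_0^\infty h_\tau\,\rho_t(\tau)\,d\tau,\qquad\rho_t(\tau)=\frac{t\,e^{-t^2/4\tau}}{\sqrt{4\pi}\,\tau^{3/2}} .
\]
With $\xi=t^2/4\tau$ we have $t\,\partial_t\rho_t=(1-2\xi)\rho_t$ and $t^2\partial_t^2\rho_t=(4\xi^2-6\xi)\rho_t$. Under $\rho_t\,d\tau$, the first four moments of $\xi$ are $\frac12,\frac34,\frac{15}8,\frac{105}{16}$. So $(4\xi^2-6\xi)^2$ has mean 42, and $(1-2\xi)^4$ has mean 60. H\"older's inequality then gives
\begin{equation}
(\partial_t^2P_tu)^2\le\frac{42}{t^4}P_t(u^2),\qquad\iint\frac{(\partial_tp)^4}{p^3}\le\frac{60}{t^4}.\tag{17}
\end{equation}

We claim that
\begin{equation}
|\nabla P_tu|^2\le36\,t^{-4}P_t(u^2).\tag{18}
\end{equation}
By density, we may take $u$ to be a non-zero finite sum of eigenfunctions. The functions $U=P_tu$ and $V=P_t(u^2)$ are annihilated by $\mathcal L=L+\partial_t^2$, and $U^2\le V$. Put $w=|\nabla U|^2$. Equation (7) gives
\[
\mathcal Lw\ge6w-(\partial_t^2U)^2+2|\nabla\partial_tU|^2 .
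\]
We also have $8t^3|\partial_tw|\le2t^4|\nabla\partial_tU|^2+32t^2w$ and $\mathcal L(U^2)\ge2w$. Following Bernstein's method, consider $\Psi=t^4w+25U^2-36V$. By (17),
\[
\mathcal L\Psi\ge(6t^4-20t^2+50)w-42V\ge4t^4w-42V,
\]
the last step using $2(t^2-5)^2\ge0$. Wherever $\Psi>0$ we have $t^4w>11V$, and hence $\mathcal L\Psi>0$. But $\Psi\le0$ at $t=0$ and in the limit $t\to\infty$, while $\partial_\nu\Psi\le0$ by (8). The maximum principle and Hopf's lemma exclude a positive maximum. So $\Psi\le0$, which gives (18).

Fix $x$ and a unit vector $v$ at $x$, and take $u=\partial_vp_t(x,\cdot)/p_t(x,\cdot)$ in (18). This bounds $\int(\partial_vp)^2/p\;d\mu(y)$ by $36t^{-4}$. Summing over the $n$ directions, we obtain
\begin{equation}
\iint\frac{|\nabla_xp|^2}{p}\le\frac{36n}{t^4}.\tag{19}
\end{equation}

From this we deduce that the kernel is rarely large. For fixed $y$, the function $\sqrt p$ has mean at most 1. Where $p>4$, it therefore exceeds its mean by at least $\frac12\sqrt p$. Applying (9) in $x$ and integrating over $y$ gives $\iint_{p>4}p\le18n/t^4$. By (17) and the Cauchy-Schwarz inequality,
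\begin{equation}
\iint_{p>4}\frac{(\partial_tp)^2}{p}\le\frac{\sqrt{60\cdot18n}}{t^4}\le\frac{36n}{t^4}.\tag{20}
\end{equation}
Define $\Phi(p)=p\ln(p/4)-p+4$ for $p\ge4$, and $\Phi(p)=0$ otherwise. Put $J(t)=\iint\Phi(p)$. Since $p$ satisfies $\mathcal Lp=0$ and the Neumann condition in $x$, (19) and (20) give, for almost all $t$,
\[
J''(t)=\iint_{p>4}\frac{|\nabla_xp|^2+(\partial_tp)^2}{p}\le\frac{72n}{t^4}.
\]
As $Y$ is compact, $p\to1$ uniformly, and $J$ vanishes for large $t$. Integrating twice yields $J(t)\le12n/t^2$. For any $b>4e$ it follows that
\begin{equation}
\iint_{p>b}p\le\frac{12n}{t^2\ln(b/4e)}.\tag{21}
\end{equation}

We can now count the states. Let $W$ be the span of the eigenfunctions with eigenvalue below $9/4$, so that $Q\le0$ on $W$. Choose an absolute constant $R\ge1/v_0$ with $C_1R^{-1/2}\le1/8$, and set
\[
t=\frac1{8\sqrt{5R}},\qquad b=4e\,\exp\left(\frac{96Rn}{t^2}\right).
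\]
Let $K$ be the operator whose kernel is $p_t$ where $p_t\le b$, and zero elsewhere. It is a contraction on $L^1$. For $f\in W$ with $\|f\|_1=1$, write
\[
f-Kf=(f-f_R)+(f_R-P_tf_R)+(P_t-K)f_R+K(f_R-f).
\]
Each of the four terms has $L^1$ norm at most $1/8$. For the first and last this follows from (16). For the second it follows from (16) and the spectral bound $\|u-P_tu\|_2\le t\|\nabla u\|_2$. For the third it follows from (21) and $|f_R|\le R$.

Thus $\|Kf\|_1\ge\frac12\|f\|_1$ on $W$. So $K$ is injective there, and
\[
\|Kf\|_\infty\le b\|f\|_1\le2b\|Kf\|_2 .
\]
By a standard argument,$^{24}$ an orthonormal basis $u_1,u_2,\dots$ of $KW$ then obeys $\sum u_i^2\le4b^2$ almost everywhere. Integration gives $\dim W\le4b^2$. Since $R$ and $t$ are absolute constants, this proves (I).

\medskip
\underline{Exact solutions.} Let $Y$ be hyperbolic $j$-space, with hyperboloid coordinates $x_0=\cosh r,\,x_1,\dots,x_j$, and let $e^A=1/x_0$. Then (2) is a region of $(4+j)$-dimensional de Sitter space, and $T=0$. Geodesic balls are convex, and the radial density of $\mu$ is asymptotic to a multiple of $e^{-3r}$. So this spacetime is admissible. Using $\nabla^2x_i=x_ig$, $\nabla^2x_0=x_0g$, $\nabla x_0\cdot\nabla x_i=x_0x_i$ and $|\nabla x_0|^2=x_0^2-1$, we find
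\begin{equation}
-Lx_i=2x_i,\qquad-Lx_0^a=a(3-a)\,x_0^a-a(j+3-a)\,x_0^{a-2}.\tag{22}
\end{equation}
With $j=n$, the first relation gives $n$ normalizable states at $\lambda=2$.

Next take a smooth bump function $\chi$ and consider $e^{3r/2}\chi((r-r_0)/\ell)$. As $r_0\to\infty$, its Rayleigh quotient tends to $9/4+O(\ell^{-2})$. Infinitely many such functions have disjoint supports, so $N(\lambda)=\infty$ for every $\lambda>9/4$. The same functions show that $N(\lambda)$ is unbounded on large compact balls.

Finally, multiply this spacetime by a round $q$-sphere with Ricci curvature $j+3$, where $q\ge2$. The product is an Einstein space of the form (2), with $n=j+q$ and internal metric $g_{\rm hyp}+x_0^2\,g_{\rm sph}$. The sets $r\le\text{const}$ are again convex, and $L$ acquires the extra term $x_0^{-2}\Delta_{\rm sph}$. The sphere has $q+1$ first harmonics $\varphi$, with eigenvalue $(j+3)q/(q-1)$. By (22), $x_0^a\varphi$ is an eigenfunction with $\lambda=a(3-a)$ if
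\begin{equation}
a(j+3-a)=\frac{(j+3)q}{q-1}.\tag{23}
\end{equation}
It is normalizable if $a<3/2$. For $q=7$ and $j\ge4$, equation (23) has a root in $(1,3/2)$. Together with the $x_i$, this gives $n+1$ massive states below $9/4$ for every $n\ge11$. If instead $j$ and $q$ are both $n/2+O(1)$, the root is $a=1+4/n+O(n^{-2})$, and $\lambda=2+4/n+O(n^{-2})$. This proves (III).

\medskip
In summary, the null energy condition divides the masses (3) into three ranges. There are no massive states below $\sqrt2\,m_\Lambda$, as was known. From there up to $\frac32m_\Lambda$ the states are discrete, and their number obeys (5) and (6). Beyond $\frac32m_\Lambda$ no bound depending only on $\Lambda$ and $n$ is possible.

\section{\protect\underline{Discussion}}

For gravitons and minimally coupled massless scalars, the question of ref.\ 2 thus has a definite answer. The cosmological constant does force the spectrum to be discrete, but only below $\frac32m_\Lambda\simeq3\times10^{-66}$ g. It does not impose integer multiples of a unit, as the canonical metric itself shows: between two branes its levels are $\lambda=9/4+(k\pi/\ell)^2$, where the conformal separation $\ell$ is arbitrary.$^{7}$ The range we have controlled is also distinguished physically. Its modes decay outside the horizon without oscillating, and its massive gravitons fill the complementary series of the de Sitter group. For gravitons near the Higuchi bound, (6) can be read backwards: $k$ states with $m^2<[2+1/(16k)]\,m_\Lambda^2$ require at least $k$ extra dimensions.

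The results have limits. They do not cover sources which violate (4), such as Casimir energy, or fields of other spins. They do not assume that the background is stable. Under the assumptions of ref.\ 8, a graviton strictly inside our range must be accompanied by an unstable scalar, so such states are to be expected mainly in transient phases such as inflation. The constant $C$ in (5) can be computed from the proof, but it is very large, and only (6) is numerically useful. Lastly, our examples have a number of light states linear in $n$, and we have proved a linear upper bound only for $\lambda\le3/\sqrt2$. Whether one holds all the way to $9/4$ remains open.

\bigskip

\noindent\underline{{\Large References}}

\begin{enumerate}
\item Planck Collaboration. Astron. Astrophys. \underline{641}, A6 (2020).
\item Wesson, P.S. gr-qc/0309100 (2003).
\item Garriga, J., Sasaki, M. Phys. Rev. D\underline{62}, 043523 (2000).
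\item Frolov, A., Kofman, L. hep-th/0209133 (2002).
\item Minamitsuji, M., Uzawa, K. arXiv:1103.5325 (2011).
\item Higuchi, A. Nucl. Phys. B\underline{282}, 397 (1987).
\item L\"ust, D., Masias, J. arXiv:2609.16103 (2026).
\item Sethi, S., Yan, K. arXiv:2612.38006 (2026).
\item De Luca, G.B., Tomasiello, A. arXiv:2104.12773 (2021).
\item De Luca, G.B., De Ponti, N., Mondino, A., Tomasiello, A. arXiv:2212.02511 (2022).
\item Kolesnikov, A.V., Milman, E. J. Geom. Anal. \underline{27}, 1680 (2017).
\item Ohta, S. J. Geom. Anal. \underline{26}, 2067 (2016).
\item Mai, C.H. arXiv:1704.06091 (2017).
\item Milman, E. arXiv:1508.00606 (2015).
\item Bonnefont, M., Joulin, A. arXiv:1710.08106 (2017).
\item Dudarov, W., Mikulincer, D. arXiv:2606.11085 (2026).
\item Cs\'aki, C., Erlich, J., Hollowood, T.J., Shirman, Y. Nucl. Phys. B\underline{581}, 309 (2000).
\item Bachas, C., Estes, J. JHEP \underline{06}, 005 (2011).
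\item Petersen, P. Invent. Math. \underline{138}, 1 (1999).
\item Aubry, E. math/0505408 (2005).
\item Milman, E. Trans. Amer. Math. Soc. \underline{369}, 3605 (2017); arXiv:1409.4109.
\item Bakry, D., Gentil, I., Ledoux, M. Analysis and Geometry of Markov Diffusion Operators (Springer, Cham, 2014).
\item Bakry, D., Gentil, I., Scheffer, G. Studia Math. \underline{251}, 219 (2020).
\item Li, P. Ann. Sci. \'Ecole Norm. Sup. \underline{13}, 451 (1980).
\end{enumerate}

\end{document}
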